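# A short proof of the pitchfork bifurcation at line solitons on ℝ×𝕋

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akahori, Bahri, Ibrahim and Kikuchi proved that, for every $p>1$, a $C^2$ curve of positive solutions of $-\Delta u+\omega u=|u|^{p-1}u$ on $\mathbb R\times\mathbb T$ bifurcates from the line soliton, and they computed its expansion. The difficulty is that the nonlinearity is only $C^1$ when $p<2$. We give a short proof, the same for all $p>1$, based on one elementary estimate for $(\omega-\Delta)^{-1}$. It needs no maximum principle and no a priori decay estimates for solutions or their derivatives. It also shows that the curve is real analytic.

## 1. Introduction

Fix $p>1$ and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $L^2_{\rm sym}$ and $H^2_{\rm sym}$ consist of the real functions in $L^2(\mathbb R\times\mathbb T)$ and $H^2(\mathbb R\times\mathbb T)$ that are even in $x$ and in $y$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R\times\mathbb T)$. The map

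$$
\mathcal F:(0,\infty)\times H^2_{\rm sym}\to L^2_{\rm sym},\qquad \mathcal F(\omega,u)=-\Delta u+\omega u-|u|^{p-1}u,
$$

is $C^1$, because $H^2$ embeds in the bounded continuous functions. It vanishes at the line solitons

$$
R_\omega(x)=\Big(\frac{(p+1)\omega}{2}\Big)^{\frac1{p-1}}\operatorname{sech}^{\frac2{p-1}}\Big(\frac{p-1}{2}\sqrt\omega\,x\Big).
$$

Set

$$
\omega_p=\frac4{(p-1)(p+3)},\qquad R=R_{\omega_p},\qquad L=-\Delta+\omega_p-pR^{p-1},\qquad \phi=C_pR^{\frac{p+1}2}\cos y,
$$

where $C_p>0$ is chosen so that $\|\phi\|=1$. Let $\phi^\perp$ be the orthogonal complement of $\phi$ in $L^2_{\rm sym}$. We check in Section 2 that $L$ restricts to an isomorphism $T:H^2_{\rm sym}\cap\phi^\perp\to\phi^\perp$. Note that $f:=R^{p-2}\phi^2$ belongs to $\phi^\perp$.

**Theorem 1.** *Let $p>1$. There are $a_\ast>0$, an interval $I=(\omega_p-\delta_\ast,\omega_p+\delta_\ast)$, an open neighbourhood $U$ of $R$ in $H^2_{\rm sym}$, and a real-analytic curve*

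$$
(-a_\ast,a_\ast)\ni a\mapsto(\omega(a),Q(a))\in I\times U
$$

*with the following properties.*

**(i)** *The zeros of $\mathcal F$ in $I\times U$ are exactly the points $(\omega,R_\omega)$, $\omega\in I$, and $(\omega(a),Q(a))$, $|a|<a_\ast$. Moreover,*

$$
\langle Q(a),\phi\rangle=a,\qquad \omega(-a)=\omega(a),\qquad Q(-a)(x,y)=Q(a)(x,y+\pi).
$$

**(ii)** *We have $\omega(0)=\omega_p$, $\omega'(0)=0$, and*

$$
\omega''(0)=-\omega_p\Big\{p^2(p-1)^2\langle T^{-1}f,f\rangle+\frac{p(p-1)(p-2)}3\int_{\mathbb R\times\mathbb T}R^{p-3}\phi^4\Big\}.\tag{1}
$$

**(iii)** *$Q(a)$ is positive, and $Q(a)/R_{\omega(a)}=1+O(a)$ uniformly on $\mathbb R\times\mathbb T$. Also $Q(a)=R+a\phi+O(a^2)$ in $H^2$, and*

$$
\|Q(a)\|^2=\|R\|^2+\frac{a^2}{\omega_p}\Big\{\omega''(0)\frac{5-p}{4(p-1)}\|R\|^2-1\Big\}+O(a^4).\tag{2}
$$

### Previous results

The existence of periodic solutions bifurcating from a lower-dimensional ground state goes back to Dancer [5]. Yamazaki [9] obtained a $C^2$ curve and its expansion for $p\ge2$. Akahori, Bahri, Ibrahim and Kikuchi [2, Theorem 1.1] extended this to all $p>1$, with remainder $o(a^2)$ in (2).

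To my knowledge, [2] contains the only previous proof for the whole range $p>1$. The recent work [7] on a strip with a defect assumes $p\ge2$ and points to the method of [2] for $p<2$. For $p=3$, a global description of the branch, including an analytic parametrization, is given in [10].

The proof in [2] first obtains upper and lower exponential bounds for the solution of the Lyapunov–Schmidt auxiliary equation, by the maximum principle. It then proves decay of the first and second parameter derivatives, and constructs the derivatives up to order three one at a time. Finally it checks that the reduced function, divided by $a$, is $C^2$.

### What is new

Lemma 2 and Proposition 3 below replace all of these steps. They also give analyticity in place of $C^2$, and a uniform comparison of $Q(a)$ with $R_{\omega(a)}$ with no loss in the exponent.

The idea that $u\mapsto u^p$ is analytic in a space where positive solutions are interior points of the positive cone is known. See Dancer [6] and, for a fixed Schrödinger operator on $\mathbb R^N$, Ackermann and Dancer [1]. Here the decay rate $\sqrt\omega$ changes with the parameter, so no single weight is comparable to all the solutions. In addition, part (i) concerns a full $H^2$-neighbourhood. Two observations deal with this.

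- We take $h=(\omega-\Delta)(u-R_\omega)$ as the unknown. It lies in one fixed weighted $L^2$ space, and smallness of $h$ forces $u/R_\omega$ to be uniformly close to $1$.
- We apply the implicit function theorem to the same system twice: in $H^2$ for uniqueness, and in the weighted space for analyticity. No a priori estimate is needed to compare the two topologies.

The final division by $a$ is the argument of Crandall and Rabinowitz [4].

### Three corrections to the printed statement

Theorem 1 corrects three slips in the statement of [2, Theorem 1.1] (arXiv version).

1. The neighbourhood $U$ is omitted there. It is needed, since $0$ and $-R_\omega$ are also solutions.
2. Formula (1) is printed with the opposite sign. The sign is lost when $\omega''(0)=-g_{aa}/g_\omega$ is evaluated with $g_\omega=-1/\omega_p$. The appendix shows that (1) is strictly positive, so the two versions do differ.
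3. Both occurrences of $\|R\|^2$ in (2) equal $2\pi\|R\|^2_{L^2(\mathbb R)}$. The printed factors are $\pi$ and $1$ instead of $2\pi$.

### Standard tools

Besides the Fredholm alternative and elementary Sturm–Liouville theory, we use two textbook facts.

**(A)** *Implicit function theorem* [3]. Let $\Psi(s,z)$ be a $C^1$ (respectively, real-analytic) map between Banach spaces. Suppose that $\Psi(s_0,z_0)=0$ and that $\partial_z\Psi(s_0,z_0)$ is an isomorphism. Then the zeros of $\Psi$ near $(s_0,z_0)$ form the graph of a $C^1$ (respectively, real-analytic) map $z(s)$.

**(B)** *Weak analyticity* [8, Appendix A]. Let $N$ be a locally bounded map from an open subset of a complex Banach space into a complex Banach space. If $\Lambda\circ N$ is holomorphic along complex lines for every bounded linear functional $\Lambda$, then $N$ is analytic.

## 2. The linearized operator

Let $\ell_\omega=-\partial_x^2+\omega-pR_\omega^{p-1}$ and $\ell=\ell_{\omega_p}$. From $R_\omega''=\omega R_\omega-R_\omega^p$ and $(R_\omega')^2=\omega R_\omega^2-\frac2{p+1}R_\omega^{p+1}$ we get

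$$
(R_\omega^q)''=q^2\omega R_\omega^q-\frac{q(2q+p-1)}{p+1}R_\omega^{q+p-1}.\tag{3}
$$

Taking $q=\frac{p+1}2$ shows that $R_\omega^{(p+1)/2}$ is an eigenfunction of $\ell_\omega$ with eigenvalue $-\omega/\omega_p$. Hence $\phi_\omega:=C_pR_\omega^{(p+1)/2}\cos y$ satisfies

$$
\partial_u\mathcal F(\omega,R_\omega)\,\phi_\omega=(1-\omega/\omega_p)\,\phi_\omega.\tag{4}
$$

The eigenvalues of $\ell$ on $L^2(\mathbb R)$ are simple. The eigenfunction $R^{(p+1)/2}$ is positive, so $\ell\ge-1$. The kernel of $\ell$ is spanned by the odd function $R'$. Since $L$ acts as $\ell+n^2$ on the Fourier mode $\cos ny$, its kernel in $H^2_{\rm sym}$ is $\mathbb R\phi$.

The operator $L:H^2_{\rm sym}\to L^2_{\rm sym}$ is symmetric, and it is a compact perturbation of the isomorphism $\omega_p-\Delta$. Its range is therefore $\phi^\perp$. Thus $T$ is an isomorphism, and so is

$$
\mathcal A:H^2_{\rm sym}\times\mathbb R\to L^2_{\rm sym}\times\mathbb R,\qquad \mathcal A(v,\beta)=\big(Lv-\beta\phi,\ \langle v,\phi\rangle\big).
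$$

## 3. The Lyapunov–Schmidt reduction is analytic

Consider the following system for $(u,b)\in H^2_{\rm sym}\times\mathbb R$, with parameters $(\omega,a)$:

$$
\mathcal F(\omega,u)=b\,\phi,\qquad \langle u,\phi\rangle=a.\tag{5}
$$

At $(\omega,a)=(\omega_p,0)$ it has the solution $(R,0)$, with linearization $\mathcal A$. By the $C^1$ version of (A), there are $\rho>0$ and an open rectangle $W$ centred at $(\omega_p,0)$ such that, for $(\omega,a)\in W$, system (5) has exactly one solution with

$$
\|u-R\|_{H^2}<\rho,\qquad |b|<\rho .
$$

Call it $(u(\omega,a),b(\omega,a))$. We shrink $W$ when needed. Since $\langle R_\omega,\phi\rangle=0$, uniqueness gives $u(\omega,0)=R_\omega$.

To prove that this solution is analytic, we construct it a second time. Fix $\mu$ with $\sqrt{\omega_p}<\mu<\frac{p+1}2\sqrt{\omega_p}$, and define the Hilbert space

$$
Y=\{h\in L^2_{\rm sym}:\ \|h\|_Y:=\|e^{\mu|x|}h\|<\infty\}.
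$$

It contains $\phi$. Let $Y_{\mathbb C}$ be its complexification.

We use principal branches of all powers. Choose an open disc $D\subset\mathbb C$ centred at $\omega_p$, so small that on $\overline D$

$$
\operatorname{Re}\omega>0\quad\text{and}\quad r<\mu<pr,\qquad\text{where } r:=\operatorname{Re}\sqrt\omega .
$$

The resolvent $G_\omega=(\omega-\Delta)^{-1}:L^2\to H^2$ is holomorphic in $\omega\in D$, by the Neumann series.

For $q\in\{1,p\}$, write the explicit formula for the soliton as

$$
R_\omega^q(x)=\big(2(p+1)\omega\big)^{\frac q{p-1}}\,e^{-q\sqrt\omega|x|}\,(1+e^{-z})^{-\frac{2q}{p-1}},\qquad z=(p-1)\sqrt\omega\,|x|.
$$

For $\omega\in D$ we have $|\operatorname{Im}z|\le\operatorname{Re}z$. Hence $|1+e^{-z}|\le2$ and $\operatorname{Re}(1+e^{-z})\ge1-e^{-\pi/2}$. The formula therefore extends $R_\omega^q(x)$ holomorphically to $\omega\in D$, with

$$
C^{-1}e^{-qr|x|}\le|R_\omega^q(x)|\le Ce^{-qr|x|}\qquad(\omega\in D,\ x\in\mathbb R).\tag{6}
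$$

**Lemma 2.** *There is a constant $K$ such that, for all $\omega\in D$ and $h\in Y_{\mathbb C}$,*

$$
|G_\omega h|\le K\|h\|_Y\,|R_\omega|\quad\text{on }\mathbb R\times\mathbb T .
$$

*Proof.* Write $h=\sum_{n\in\mathbb Z}h_n(x)e^{iny}$ and $\nu_n=\sqrt{\omega+n^2}$. Then

$$
G_\omega h(x,y)=\sum_{n\in\mathbb Z}\frac{e^{iny}}{2\nu_n}\int_{\mathbb R}e^{-\nu_n|x-t|}h_n(t)\,dt .
$$

The identity $2(\operatorname{Re}\sqrt\zeta)^2=|\zeta|+\operatorname{Re}\zeta$ gives $\operatorname{Re}\nu_n\ge r$. So $|e^{-\nu_n|x-t|}|\le e^{-r|x|}e^{r|t|}$. By the Cauchy–Schwarz inequality, first in $t$ and then in $n$,

$$
e^{r|x|}|G_\omega h(x,y)|\le\big\|e^{-(\mu-r)|t|}\big\|_{L^2(\mathbb R)}\sum_{n\in\mathbb Z}\frac{\|e^{\mu|t|}h_n\|_{L^2(\mathbb R)}}{2|\nu_n|}\le C\|h\|_Y ,
$$

since $|\nu_n|^2\ge n^2+\operatorname{Re}\omega$. The constant is uniform in $\omega\in D$. Now use (6). ∎

**Proposition 3.** *If $W$ is small enough, then $(u,b):W\to H^2_{\rm sym}\times\mathbb R$ is real analytic. More precisely, $u(\omega,a)=R_\omega+G_\omega h(\omega,a)$, where $h:W\to Y$ is real analytic and $h(\omega,0)=0$.*

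*Proof.* For $\omega\in D$ and $h\in Y_{\mathbb C}$ with $\|h\|_Y<1/(2K)$, put

$$
N(\omega,h)=R_\omega^p\Big(1+\frac{G_\omega h}{R_\omega}\Big)^p .
$$

By Lemma 2, $|G_\omega h/R_\omega|<\frac12$. So the value of $N$ at each point $(x,y)$ is holomorphic in $(\omega,h)$. By (6), $|N(\omega,h)|\le Ce^{-\mu'|x|}$ with $\mu'=p\min_{\overline D}r>\mu$, and this majorant is a fixed element of $Y$. Thus $N$ is bounded in $Y_{\mathbb C}$. Its inner product with any element of $Y_{\mathbb C}$ is a dominated integral of holomorphic functions, hence holomorphic along complex lines. By (B), $N$ is analytic with values in $Y_{\mathbb C}$.

Now let $\omega$ and $h$ be real. The function

$$
v=R_\omega+G_\omega h=G_\omega\big(N(\omega,0)+h\big)\in H^2_{\rm sym}
$$

depends analytically on $(\omega,h)$. It is positive, so $|v|^{p-1}v=N(\omega,h)$. Hence $(v,b)$ solves (5) if and only if

$$
h+N(\omega,0)-N(\omega,h)-b\,\phi=0,\qquad \langle G_\omega h,\phi\rangle-a=0.\tag{7}
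$$

This is an analytic equation in $Y\times\mathbb R$. At $(\omega,a)=(\omega_p,0)$ it has the solution $(h,b)=(0,0)$. With $G=G_{\omega_p}$, its linearization there is

$$
(k,\beta)\mapsto\big(k-pR^{p-1}Gk-\beta\phi,\ \langle Gk,\phi\rangle\big)=\mathcal A(Gk,\beta).
$$

This map is injective because $\mathcal A$ and $G$ are.

The operator $R^{p-1}G$ is compact on $Y$. Indeed, let $k_j\rightharpoonup0$ in $Y$. By Lemma 2, $Gk_j\to0$ pointwise and $|R^{p-1}Gk_j|\le CR^p\in Y$. So $R^{p-1}Gk_j\to0$ in $Y$ by dominated convergence.

The linearization is thus an injective compact perturbation of the identity on $Y\times\mathbb R$, hence an isomorphism. By (A), equation (7) has a solution $(h,b)$ that is analytic in $(\omega,a)$ near $(\omega_p,0)$ and vanishes at that point. The corresponding pair $(v,b)$ solves (5) and is close to $(R,0)$ in $H^2\times\mathbb R$. By uniqueness it equals $(u(\omega,a),b(\omega,a))$. Finally, $u(\omega,0)=R_\omega$ gives $h(\omega,0)=0$. ∎

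## 4. Proof of Theorem 1

Subscripts $a$ and $\omega$ on $u$, $b$ and $g$ denote partial derivatives. Let $S=\partial_u\mathcal F(\omega,u(\omega,a))$, which is a symmetric operator. Differentiating (5) once gives

$$
Su_a=b_a\phi,\qquad \langle u_a,\phi\rangle=1,\qquad Su_\omega+u=b_\omega\phi,\qquad\langle u_\omega,\phi\rangle=0.\tag{8}
$$

**The zero set.** The shift $y\mapsto y+\pi$ is an isometry of $H^2_{\rm sym}$. It commutes with $\mathcal F$, fixes $R$, and sends $\phi$ to $-\phi$. By uniqueness in (5),

$$
u(\omega,-a)(x,y)=u(\omega,a)(x,y+\pi),\qquad b(\omega,-a)=-b(\omega,a).
$$

So $b=a\,g(\omega,a)$, where $g$ is analytic and even in $a$.

At $a=0$, pair the first equation of (8) with $\phi_\omega$ and use (4):

$$
(1-\omega/\omega_p)\,\langle u_a(\omega,0),\phi_\omega\rangle=g(\omega,0)\,\langle\phi,\phi_\omega\rangle .
$$

Both inner products tend to $1$ as $\omega\to\omega_p$. Therefore

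$$
g(\omega_p,0)=0,\qquad g_\omega(\omega_p,0)=-1/\omega_p.\tag{9}
$$

By (A), the zeros of $g$ in a smaller rectangle $I\times(-a_\ast,a_\ast)\subset W$ form the graph of an analytic function $\omega(a)$ with $\omega(0)=\omega_p$. This function is even, so $\omega'(0)=0$. Define

$$
Q(a)=u(\omega(a),a),\qquad U=\{v\in H^2_{\rm sym}:\ \|v-R\|_{H^2}<\rho,\ |\langle v,\phi\rangle|<a_\ast\}.
$$

Both curves in (i) lie in $I\times U$ and consist of zeros of $\mathcal F$. Conversely, let $(\omega,v)\in I\times U$ be a zero, and put $a=\langle v,\phi\rangle$. Then $(v,0)$ solves (5), so $v=u(\omega,a)$ and $a\,g(\omega,a)=0$. Either $a=0$ and $v=R_\omega$, or $\omega=\omega(a)$ and $v=Q(a)$. This proves (i).

**Positivity.** Proposition 3 gives $\|h(\omega(a),a)\|_Y=O(a)$. By Lemma 2, $Q(a)/R_{\omega(a)}=1+O(a)$ uniformly. In particular $Q(a)>0$ if $a_\ast$ is small.

**The value of $\omega''(0)$.** Fix $\omega=\omega_p$. By (9) and oddness, $b(\omega_p,a)=\gamma a^3+O(a^5)$ for some $\gamma\in\mathbb R$. By Proposition 3 and Lemma 2, the series

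$$
u(\omega_p,a)=R+au_1+a^2u_2+a^3u_3+\cdots
$$

converges both in $H^2$ and in the norm $\sup|\,\cdot\,/R|$. We may therefore expand $u^p=R^p(u/R)^p$ by the binomial series and compare powers of $a$ in (5):

$$
Lu_1=0,\qquad Lu_2=\binom p2R^{p-2}u_1^2,\qquad Lu_3=2\binom p2R^{p-2}u_1u_2+\binom p3R^{p-3}u_1^3+\gamma\phi .
$$

Also $\langle u_1,\phi\rangle=1$ and $\langle u_2,\phi\rangle=0$. Hence $u_1=\phi$ and $u_2=\binom p2T^{-1}f$. Pairing the third equation with $\phi$ gives

$$
\gamma=-2\binom p2^2\langle T^{-1}f,f\rangle-\binom p3\int_{\mathbb R\times\mathbb T}R^{p-3}\phi^4 .
$$

Differentiating $g(\omega(a),a)=0$ twice and using (9), we get

$$
\omega''(0)=-\frac{g_{aa}(\omega_p,0)}{g_\omega(\omega_p,0)}=2\omega_p\gamma .
$$

This is (1), so (ii) holds. Since $\omega'(0)=0$, we also have $Q'(0)=u_1=\phi$. Thus $Q(a)=R+a\phi+O(a^2)$ in $H^2$.

**The mass.** By (8) and the symmetry of $S$,

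$$
\tfrac12\partial_a\|u\|^2=\langle b_\omega\phi-Su_\omega,\,u_a\rangle=b_\omega-b_a\langle u_\omega,\phi\rangle=a\,g_\omega .
$$

By (9) and evenness, $g_\omega(\omega(a),s)=-1/\omega_p+O(a^2)$ for $|s|\le|a|$. Integrating at the fixed frequency $\omega(a)$ gives

$$
\|Q(a)\|^2=\|R_{\omega(a)}\|^2+2\int_0^a s\,g_\omega(\omega(a),s)\,ds=\|R_{\omega(a)}\|^2-\frac{a^2}{\omega_p}+O(a^4).
$$

By scaling, $\|R_\omega\|^2=(\omega/\omega_p)^{\frac{5-p}{2(p-1)}}\|R\|^2$. Substituting $\omega(a)=\omega_p+\frac12\omega''(0)a^2+O(a^4)$ yields (2). This proves (iii) and completes the proof of Theorem 1. ∎

## Appendix. The direction of the bifurcation

This appendix is not used in the proof of Theorem 1. It shows that the sign in (1) matters. For $p\ge2$ the coefficient $\omega''(0)$ was already studied in [9].

**Proposition 4.** *For every $p>1$ we have $\omega''(0)>0$.*

*Proof.* Put

$$
J=\int_{\mathbb R}R^{3p-1},\qquad B_n=\int_{\mathbb R}R^{2p-1}(\ell+n^2)^{-1}R^{2p-1}\quad(n=0,2),
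$$

with the inverses taken on even functions. Since $f=\frac12C_p^2R^{2p-1}(1+\cos2y)$, formula (1) reads

$$
\omega''(0)=-\frac{\pi\omega_pC_p^4}4\Big\{p^2(p-1)^2(2B_0+B_2)+p(p-1)(p-2)J\Big\}.\tag{10}
$$

Let $c=\frac{2p(p-1)}{p+1}$, $\varepsilon=\frac8{p+3}$ and $A=\ell+4$. Identity (3) with $q=1$ and $q=p$ gives

$$
cR^{2p-1}=\ell\big(R^p-(p+1)\omega_pR\big)=(A-\varepsilon)R^p .
$$

Integrating (3) with $q=2p$ gives $(p+1)\omega_p\int_{\mathbb R}R^{2p}=\frac{5p-1}{2p}J$. Hence $cB_0=-\frac{3p-1}{2p}J$.

Since $A\ge3>\varepsilon>0$, we have $(A-\varepsilon)^2A^{-1}\le A-\varepsilon$ as quadratic forms. Therefore

$$
c^2B_2\le\int_{\mathbb R}R^p(A-\varepsilon)R^p=cJ .
$$

Thus $c(2B_0+B_2)\le-\frac{2p-1}pJ$, and (10) gives

$$
\omega''(0)\ge\frac\pi8\,\omega_pC_p^4\,(p-1)(5p-1)\,J>0.\qquad∎
$$
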